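\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand\Cpx{\mathbb C}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\M{\mathcal M}
\newcommand\R{\mathcal R}
\newcommand\EE{\mathbb E}
\newcommand\one{\mathbf 1}
\newcommand\tr{\operatorname{tr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ran{\operatorname{ran}}
\newcommand\pr{\operatorname{pr}}

\begin{document}

\title[Microstates and rank]{Microstates, rank and high-dimensional expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{DP} the study of the projective rank of a graph led to the problem of perturbing matricial microstates so that
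prescribed relations hold exactly, outside a small corner. We prove that this can be done for every algebra glued from
finite dimensional C*-algebras along a tetrahedron, assuming only a strong form of Garland's spectral condition.
In particular, for the fundamental group of a sufficiently good partite three-dimensional spectral expander, every
Hilbert--Schmidt approximate representation is close to one that is exact up to small rank. For these groups,
hyperlinearity implies linear soficity.
\end{abstract}

\maketitle

\section{Introduction}

Matrices can almost satisfy a relation in two quite different ways. The error may have small normalized Hilbert--Schmidt
norm, as in Connes' embedding conjecture and the definition of a hyperlinear group. Or it may have small normalized rank,
as in the definition of a linear sofic group \cite{AP}. For bounded matrices the second condition is the stronger one.
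It is also algebraic, so that it survives Galois conjugation.

Dykema and Paulsen \cite{DP} met this distinction when comparing the tracial rank of a graph \cite{PSSTW} with its projective
rank $\xi_f$. Microstates provide almost orthogonal projections, whereas $\xi_f$ asks for orthogonal ones.
The perturbation argument in \cite[Section~3]{DP} bounds a supremum of projections by their sum, which is not valid for
general noncommuting projections. Connes' conjecture is now known to be false \cite{JNVWY}, even for groups \cite{ALT}.
The underlying question remains: when microstates do exist, can they be made exact outside a small corner?

One expects the answer to involve second cohomology. De Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT} used Garland's
vanishing theorem \cite{Ga} to prove stability in the \emph{unnormalized} Hilbert--Schmidt norm. Their method needs a
submultiplicative norm, and does not apply to microstates. More recently, Bachner \cite{Ba} showed that a spectral
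condition in dimension two allows one to pass from rank approximations to Hilbert--Schmidt approximations.

In this paper we prove that a spectral condition in dimension three allows the opposite passage
(Theorem~\ref{thm:main}). There is an absolute constant $\lambda>0$ with the following property. Let $X$ be a finite
$4$-partite three-dimensional complex with connected links, whose edge links are $\lambda$-expanders. Then every
homomorphism from $\pi_1(X)$ to the unitary group of a tracial ultraproduct of matrix algebras is represented by unitary
matrices $U_{g,n}$ for which the normalized rank of $U_{g,n}U_{h,n}-U_{gh,n}$ tends to zero. The links need not be
simply connected, and no coboundary expansion is assumed. Consequently $\pi_1(X)$ is linear sofic if it is hyperlinear.
We also obtain the perturbation sought in \cite{DP} for projections in the corresponding algebras.

The difficulty is that the singular values of the error can be spread over arbitrarily many scales, and all but a few
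must be made to vanish. We factor the error through positive matrix weights attached to the faces of a tetrahedron.
These are noncommutative counterparts of the heavy faces used by Evra and Kaufman \cite{EK}. Garland's method is
applied to the bounded coefficients of this factorization, and the weights and the corrected microstates are found
simultaneously by Brouwer's theorem. The only deep result we use is the expander decomposition of Alekseev, Liu and
Thom \cite{ALT}.

Our motivation was the question whether every hyperbolic group is hyperlinear. We do not settle it; see
Problem~\ref{prob:hyp}.

\section{Tetrahedra of algebras}

Fix a nonprincipal ultrafilter $\omega$ and positive integers $N_n$. All limits are along $\omega$. We write $\tr$ and
$\rk$ for trace and rank divided by $N_n$, also on block matrices with blocks in $M_{N_n}(\Cpx)$, and put
$\|x\|_2=\tr(x^*x)^{1/2}$. A sequence is {\bf null} if $\|x_n\|_2\to0$, and {\bf rank-null} if $\rk(x_n)\to0$.
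Let $\M$ and $\R$ be the quotients of the $*$-algebra of bounded sequences by its null and its rank-null elements,
respectively. Thus $\M$ is the tracial ultraproduct, with trace $\tau$, and there is a surjection $\R\to\M$.
A bounded null sequence is the sum of a rank-null sequence and one tending to zero in norm. Hence every element of $\R$
that maps to $1$ is invertible.

Let $T=\{0,1,2,3\}$. Its subsets of size one, two and three are {\bf vertices} $i$, {\bf edges} $e$ and {\bf triangles} $t$.
We write $\sigma_-$ and $\sigma_+$ for the least and greatest elements of $\sigma\subseteq T$.

\begin{defn}
A {\bf tetrahedron of algebras} consists of finite dimensional C*-algebras $\A_\sigma$, $\emptyset\ne\sigma\subseteq T$,
with compatible unital inclusions $\A_\sigma\subseteq\A_\rho$ for $\rho\subseteq\sigma$. We require each vertex and edge
algebra to be generated by the algebras of the triangles containing that vertex or edge. Its {\bf colimit} $\A$ is the unital
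$*$-algebra generated by the four algebras $\A_i$, with the two copies of each $\A_{ij}$ identified.

The tetrahedron is {\bf $\lambda$-Garland} if, whenever two triangles $t,t'$ meet in an edge $e$, we have
$\|Z_tZ_{t'}-Z_e\|\le\lambda$ on every Hilbert $\A_e$-bimodule. Here $Z_\sigma$ is the projection onto the
$\A_\sigma$-central vectors.
\end{defn}

Examples are given in Section~\ref{sec:app}. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $\lambda>0$ such that, if $\A$ is the colimit of a $\lambda$-Garland tetrahedron, then every
unital $*$-homomorphism $\pi:\A\to\M$ lifts to a unital $*$-homomorphism $\A\to\R$.
\end{thm}

Given $\pi$, put $\M_\sigma=\pi(\A_\sigma)'\cap\M$, where $\A_\emptyset=\A$, and let $\EE_\sigma$ be the trace-preserving
conditional expectation onto $\M_\sigma$. These algebras increase with $\sigma$. The letter $C$ denotes absolute
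constants. The next two lemmas are versions of Garland's method, in the form found in \cite{DJ}.

\begin{lemma}\label{lem:commute}
For small $\lambda$ and all $\rho,\sigma\subseteq T$, we have
$\|\EE_\rho\EE_\sigma-\EE_{\rho\cap\sigma}\|\le C\lambda$ on $L^2(\M)$.
\end{lemma}
\begin{proof}
We may work on $L^2(\M_T)$. The projections $A_j=\EE_{T\setminus j}$ commute up to $2\lambda$. Decomposing a pair of
projections into $2\times2$ blocks shows that $Q_j=1-A_j$ satisfy $Q_jQ_l+Q_lQ_j\ge-\lambda(Q_j+Q_l)$.
So $\Delta=\sum_{j\notin\sigma}Q_j$ satisfies $\Delta^2\ge(1-3\lambda)\Delta$, and its kernel is $L^2(\M_\sigma)$.
If $P=\prod_{j\notin\sigma}A_j$, then $\|\Delta P\|\le C\lambda$, whence $\|P-\EE_\sigma\|\le C\lambda$. The result follows.
\end{proof}

For $\rho\subsetneq T$, a {\bf $\rho$-cochain} of degree $k\ge-1$ is a family $c_\sigma\in\M_\sigma$, $|\sigma|=k+1$, with
$c_\sigma=0$ unless $\sigma\supseteq\rho$. Put $\|c\|_2^2=\sum\|c_\sigma\|_2^2$, and let $d$ be the simplicial coboundary.
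Let $\partial_j$ be contraction with the vertex $j$. Thus $(\partial_jc)_\sigma=\pm c_{\sigma\cup j}$ for $j\notin\sigma$,
the other components vanish, and $d\partial_j+\partial_jd=1$. Define
\begin{equation}\label{eq:H}
(H_\rho c)_\sigma=\EE_\sigma\sum_{j\notin\rho}A_j\prod_{l<j,\ l\notin\rho}(1-A_l)\,(\partial_jc)_\sigma ,
\end{equation}
with larger indices to the left in the product.

\begin{lemma}\label{lem:H}
On $\rho$-cochains, $H_\rho$ is left $\M_\rho$-linear and is bounded by $C$ for both norms. In degrees at most $2$,
\[
\|c-dH_\rho c-H_\rho dc\|_2\le C\lambda\|c\|_2 .
\]
\end{lemma}
\begin{proof}
The first assertions are clear. By Lemma~\ref{lem:commute}, omitting $\EE_\sigma$ from \eqref{eq:H} changes $H_\rho$ by at
most $C\lambda$. After this omission, $dH_\rho+H_\rho d$ telescopes to $1-\prod_{l\notin\rho}(1-A_l)$. The last product has
norm at most $C\lambda$ on $L^2(\M_\sigma)$ when $\rho\subseteq\sigma\ne T$.
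\end{proof}

\section{Microstates and a fixed point problem}\label{sec:fixed}

Until the last proof of Section~\ref{sec:unitary} we assume that $\M_\emptyset=\Cpx$, so that $\EE_\emptyset=\tau$.
We usually suppress the index $n$, and write $V=\Cpx^{N_n}$.

Lift $\pi|_{\A_i}$ to $*$-homomorphisms $\pi_i:\A_i\to M_{N_n}(\Cpx)$; the projections $1-\pi_i(1)$ are then rank-null.
Let $G_\sigma$ be the unitary group of $\A_\sigma$, and put $\hat\pi_i(g)=\pi_i(g)+1-\pi_i(1)$ for $g\in G_i$.
For $i,j\in\sigma$ define
\[
\EE_\sigma^{i,j}(x)=\int_{G_\sigma}\hat\pi_i(g)\,x\,\hat\pi_j(g)^*\,dg,\qquad \EE^\circ_\sigma=\EE_\sigma^{\sigma_-,\sigma_-}.
\]
The range $I_\sigma(i,j)$ of $\EE_\sigma^{i,j}$ is the space of $G_\sigma$-intertwiners. Each of these maps induces
$\EE_\sigma$ on $\M$. Our first goal is the following result.

\begin{prop}\label{prop:flat}
There are bounded sequences $u_{ij}\in I_{ij}(i,j)$, $i<j$, equal to $1$ in $\M$, such that $u_{ij}u_{jk}=u_{ik}$ in $\R$
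for all $i<j<k$.
\end{prop}

The proof occupies this section and the next. The constants are chosen in the following order. First comes an absolute
constant $w\in(0,1)$, specified in Lemma~\ref{lem:cocycle}; from now on $C$ may depend on $w$. Next comes a small $\eta>0$,
and $C_\eta$ denotes constants that may also depend on $\eta$. Finally $\lambda$ and $\delta>0$ are small in terms of $\eta$.
A quantity is {\bf negligible} if it is at most $C_\eta(\lambda+\delta)\delta$. We arrange that each of the finitely many
negligible quantities below is at most $\eta\delta$. This still allows $\delta$ to be arbitrarily small.

Put $u^0_{ij}=\EE_{ij}^{i,j}(1)$, and choose $0<\theta=\theta_n\le1$ with $\theta\to0$ and $\|u^0_{ij}-1\|_2/\theta\to0$.
Let $\B$ be the set of families $\alpha_{ij}\in I_{ij}(i,j)$, $i<j$, with $\|\alpha_{ij}\|\le1$ and
$\|\alpha\|_2^2\le\delta/10$. For $\alpha\in\B$ set
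\[
u_{ij}=u^0_{ij}+\theta\alpha_{ij},\qquad u_{ii}=1,\qquad F_{ijk}=\theta^{-1}(u_{ij}u_{jk}-u_{ik}).
\]
Then $F-d\alpha$ is null, although it may be unbounded, and
\begin{equation}\label{eq:bianchi}
u_{01}F_{123}-F_{023}+F_{013}-F_{012}u_{23}=0 .
\end{equation}
Let $r_n=\min_{\alpha\in\B}\max_{t\ni0}\rk F_t$. By compactness there is $s_0=s_0(n)\in(0,1)$ such that, for every
$\alpha\in\B$, some $F_tF_t^*$ with $0\in t$ has at least $r_nN_n$ eigenvalues in $[18s_0,\infty)$.

Besides $\alpha$, our variables are $s\in[s_0,1]$, a complex number $z$ with $|z|\le4/\eta$, and positive matrices
$x_\rho\in I_\rho(\rho_-,\rho_-)$ for the vertices and edges $\rho$, with $\|x_e\|\le27/w$ and $\|x_i\|\le650/(w\eta^2)$.
They range over a compact convex set. The $x_\rho$ are the weights, and $s$ is the scale at which we inspect $F$.

\subsection*{Relations among the weights}
Put $b_\emptyset=\sqrt s$, put $b_\rho=x_\rho^{1/2}$ for vertices and edges, and put $b_t=F_t$. Let $K_T$ be the direct sum of
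copies of $V$ indexed by the sets $\rho\subsetneq T$, with inclusions $\one_\rho:V\to K_T$. For a vector in $K_T$, or a map into
$K_T$, write $\xi_\rho=\one_\rho^*\xi$. Let $K_\sigma$ be the sum of the coordinates $\rho\subseteq\sigma$, and let $p_\sigma$ be
the projection onto it. For $\sigma\ne\emptyset$ define $B_\sigma:K_\sigma\to V$ by
\[
B_\sigma\xi=\sqrt s\,\xi_\emptyset+\sum_{\rho\ne\emptyset}u_{\sigma_-\rho_-}b_\rho\xi_\rho .
\]
Put $h_\sigma=B_\sigma B_\sigma^*\ge s$ and $J_\sigma=B_\sigma^*h_\sigma^{-1}$. Then $R_\sigma=p_\sigma-J_\sigma B_\sigma p_\sigma$
is the projection onto $\ker B_\sigma$.

For $\emptyset\ne\rho\subsetneq\sigma$, with $i=\sigma_-$ and $j=\rho_-$, define $\iota_{\rho\sigma}:K_\rho\to K_\sigma$ as
follows. It is the inclusion if $i=j$. Otherwise it multiplies $\xi_\emptyset$ by $u_{ij}$, keeps the other coordinates, and for
each $k\in\rho$ with $k>j$ puts $\theta\sum_{\kappa\subseteq\rho,\ \kappa_-=k}b_\kappa\xi_\kappa$ in the coordinate $ijk$. Then
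\begin{equation}\label{eq:iota}
B_\sigma\iota_{\rho\sigma}=u_{ij}B_\rho ,
\end{equation}
and $\iota_{\rho\sigma}$ differs from the inclusion by a bounded null sequence.

For $1\le|\sigma|\le3$ define $E_\sigma$ recursively as the projection onto
\[
\ker B_\sigma\ominus\sum_{\emptyset\ne\rho\subsetneq\sigma}\iota_{\rho\sigma}(\ran E_\rho).
\]
If $|\sigma|\le2$, the subtracted space is $\{\xi\in\ker B_\sigma:\xi_\sigma=0\}$, so $\xi\mapsto\xi_\sigma$ is injective on
$\ran E_\sigma$. Looking first at edge coordinates and then at vertex coordinates shows that the sum is always direct.
Thus $\tr E_\sigma=1$, and $E_\sigma$ depends continuously on the variables. All the maps involved are equivariant, so the
entries of $E_\sigma$ are $G_\sigma$-intertwiners. Put
\[
\gamma_\sigma=\one_\sigma^*E_\sigma\one_\sigma,\qquad \nu_\sigma=\tr(1-\gamma_\sigma).
\]
Then $\nu_\sigma$ is the trace of $E_\sigma$ on the coordinates other than $\sigma$. For $|\sigma|\le2$ we also have
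$\nu_\sigma=\|(1-R_\sigma)\one_\sigma\|_2^2=\tr(b_\sigma^*h_\sigma^{-1}b_\sigma)$.

\subsection*{The correction}
For a triangle $t$ define the column
\[
f_t=-(1-\one_t\one_t^*)E_t\one_t\max(\gamma_t,\tfrac14)^{-1}.
\]
Since $B_tE_t=0$ and $f_t^*f_t=\gamma_t(1-\gamma_t)\max(\gamma_t,\frac14)^{-2}$, we have
\begin{equation}\label{eq:f}
\|f_t\|\le2,\qquad\|f_t\|_2^2\le4\nu_t,\qquad B_tf_t=F_t\min(1,4\gamma_t).
\end{equation}
Thus $f$ is a bounded family of coefficients for $F$, except where $\gamma_t$ is small.

Define columns $\beta_e:V\to K_e$ by applying formula \eqref{eq:H} to the $\rho$-coordinates of $f$, for each $|\rho|\le2$.
In that formula use $\EE^\circ_{T\setminus j}$ for $A_j$, and $\EE_e^{\rho_-,e_+}$ for the outer expectation, reading $\rho_-$ as
$e_-$ if $\rho=\emptyset$. Next put
\begin{gather*}
\phi_i=\eta^{-1}\EE_i^\circ\Big(\sum_{j<i}\alpha_{ji}-\sum_{j>i}\alpha_{ij}\Big)-z,\qquad\hat\phi_i=J_i\phi_i,\\
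v_{ij}=B_{ij}\beta_{ij}+u_{ij}\phi_j-\phi_iu_{ij}\in I_{ij}(i,j),\qquad
\nu=\sum_t\nu_t+\mu\|\hat\phi\|_2^2 .
\end{gather*}
The constant $\mu\in(0,1]$ depends on $\eta$ and is chosen in Lemma~\ref{lem:mass}. The term $B\beta$ corrects $F$, while
$\phi$ controls the part of $\alpha$ that is a coboundary.

\subsection*{The equations}
Let $P_i=\chi\big(\EE_i^\circ\sum_{e\ni i}x_e\big)$, where $\chi(r)=\min(1,(r-1)_+)$. For
$\emptyset\ne\rho\subsetneq\sigma\ne T$ put $g_{\rho\sigma}=B_\rho p_\rho E_\sigma$ if $\rho$ is a vertex. If $\rho$ is an edge
and $\sigma=\rho\cup k$, put
\[
g_{\rho\sigma}=B_\rho p_\rho E_\sigma+\sum_{i\in\rho}u_{\rho_-i}\,P_i\,b_{\{i,k\}}\one_{\{i,k\}}^*E_\sigma .
\]
Set $Y_\rho=\EE_\rho^\circ\sum_\sigma g_{\rho\sigma}g_{\rho\sigma}^*$. Write $\pr$ for the nearest point projection onto the
range of a variable, using $\|\cdot\|_2$ for $\alpha$. By Brouwer's theorem, the system
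\begin{gather*}
\alpha=\pr(\alpha-v),\quad s=\pr(s+\nu-\delta),\quad z=\pr\Big(z+\sum_i\tr(h_i^{-1}\phi_i)\Big),\\
x_e=w^{-1}\min(Y_e,27),\qquad x_i=\eta^{-1}\min(Y_i,600/w)+\eta^{-1}P_i^2+\phi_i\phi_i^*
\end{gather*}
has a solution. We fix one for each $n$.

\begin{lemma}\label{lem:mass}
For $\omega$-most $n$ the following hold.
\begin{enumerate}
\item $\sum_i\tr(h_i^{-1}\phi_i)=0$ and $\|\hat\phi_i\|\le1$.
\item $\nu\le\delta$, with equality unless $s=s_0$.
\item $\|J_e(g_{et}-B_ep_eE_t)\|\le C\sqrt\eta$.
\item $\nu_e\le C\delta$, while $\nu_i$, $\tr x_i$ and $\tr x_e$ are at most $C_\eta\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|z|=4/\eta$, then $\operatorname{Re}(\bar z\phi_i)$ is negative definite, so the increment of $z$ points inward. Hence at a
fixed point this increment is zero. Also $\phi_i\phi_i^*\le h_i$. This proves (1).

For (2) it suffices to show that $\nu<\delta$ if $s=1$. In that case $1\le h_i\le C_\eta$, so (1) gives
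$|z|\le C_\eta\|\alpha\|_2$. We choose $\mu$ so small that this implies $\mu\|\hat\phi\|_2^2\le\|\alpha\|_2^2$.
Furthermore, $\|\xi\|\le C_\eta\|\xi_\rho\|$ for $\xi\in\ran E_\rho$ and $|\rho|\le2$. So every unit vector in the sum
subtracted in the definition of $E_t$ has $t$-coordinate at most $C_\eta\theta$. It follows that
$\nu_t\le\|F_t\|_2^2+C_\eta\theta^2$. As $\|d\alpha\|_2^2\le4\|\alpha\|_2^2$, we get $\nu\le\delta/2+o(1)$.

Since $P_i^2\le\eta x_i$, we have $\|J_eu_{e_-i}P_i\|\le\sqrt\eta$ for $i\in e$. This gives (3), and also
$\|J_\rho g_{\rho\sigma}\|_2^2\le C\nu_\sigma$. As $h_\rho$ is $G_\rho$-invariant,
$\tr(h_\rho^{-1}Y_\rho)\le C\sum_{\sigma\supsetneq\rho}\nu_\sigma$. Hence $\nu_e\le C\delta$ and
$\tr x_e\le\|h_e\|\nu_e\le C_\eta\delta$. Therefore $\rk P_i\le C_\eta\delta$, and
\[
\nu_i\le\eta^{-1}\tr(h_i^{-1}Y_i)+\rk P_i+\|\hat\phi_i\|_2^2\le C_\eta\delta .
\]
Finally, $\tr x_i\le\|h_i\|\nu_i$.
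\end{proof}

\section{Estimates in the ultraproduct}\label{sec:est}

We will show that $\nu<\delta$, which forces $s=s_0$. We keep the same letters for the images of bounded sequences in
matrices over $\M$. There $u_{ij}=1$, $F=d\alpha$, each $\iota_{\rho\sigma}$ is the inclusion, and each $B_\sigma$ is a restriction
of the row $B=(b_\rho)$. The maps $J_\rho$ may be unbounded, and are used only before passing to the limit.
We regard $f$, $\beta$ and $\hat\phi$ as cochains of columns. Their $\rho$-coordinates are $\rho$-cochains, and $\beta=Hf$,
where $H$ acts as $H_\rho$ on the coordinate $\rho$. We write $x\approx y$ if $\|x-y\|_2^2\le C\eta\delta$.

By \eqref{eq:iota}, for $\rho\subsetneq\sigma$ we have $E_\rho\le R_\sigma$ and $E_\rho E_\sigma=0$ in the limit. If $Q_a\le R$ are
projections with $\sum\tau(Q_a)=\tau(R)$, then expanding the square gives
\begin{equation}\label{eq:sum}
\Big\|R-\sum_aQ_a\Big\|_2^2=\sum_{a\ne a'}\tau(Q_aQ_{a'}).
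\end{equation}
This identity is our substitute for bounding a supremum by a sum.

\begin{lemma}\label{lem:sparse}
Let $\sigma,\sigma'\subsetneq T$ and suppose that $\rho=\sigma\cap\sigma'\ne\sigma$. Let $0\le Q\le p_{\sigma'}$ have entries in
$\M_{\sigma'}$, with $\tau(p_\rho Q)\le C_\eta\delta$. Then, up to a negligible error,
\[
\tau(QE_\sigma)\le c\,\tau(p_\rho Q),
\]
where $c=0$, $\eta$ or $4w$ according as $|\rho|=0$, $1$ or $2$. Moreover, the quantities $\tau(x_ix_j)$ and
$\|R_{ij}-E_i-E_j-E_{ij}\|_2^2$ for $i\ne j$, and $\|R_eE_t\|_2^2$ for $e\subset t$, are negligible.
\end{lemma}
\begin{proof}
Put $D=p_\rho E_\sigma p_\rho$, so that $\tau(D)\le\nu_\sigma\le C_\eta\delta$ and $\tau(QE_\sigma)=\tau(p_\rho Qp_\rho D)$.
By Lemma~\ref{lem:commute}, we may replace $D$ by $\EE_\rho(D)$ at negligible cost. This settles the case $\rho=\emptyset$,
and the same argument bounds $\tau(x_ix_j)$. In particular $\tau(E_iE_j)$ is negligible, and \eqref{eq:sum} gives the
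assertions about $R_e$.

Now let $\rho\ne\emptyset$. We first show that the truncation of $Y_\rho$ acts on a projection of negligible trace. Suppose that
$\rho$ is an edge and $\sigma=\rho\cup k$. From $BE_\sigma=0$ we obtain
\[
g_{\rho\sigma}g_{\rho\sigma}^*\le F_\sigma F_\sigma^*+x_k+\sum_{i\in\rho}(1-P_i)x_{\{i,k\}}(1-P_i).
\]
The first term is at most $9$. By Lemmas~\ref{lem:commute} and~\ref{lem:mass}, up to errors of negligible squared $2$-norm,
$\EE_\rho$ sends $x_k$ to $0$ and the $i$-th summand to $(1-P_i)\EE_i(x_{\{i,k\}})(1-P_i)\le2$.
There are two choices of $\sigma$. So $Y_\rho\le26+W$ with $W=W^*$ and $\|W\|_2^2$ negligible, and the spectral projection of
$Y_\rho$ for $[27,\infty)$ has negligible trace.

If $\rho$ is a vertex, then similarly
$g_{\rho\sigma}g_{\rho\sigma}^*\le\sum_{\kappa\subseteq\sigma,\ \kappa\not\subseteq\rho}b_\kappa b_\kappa^*$. The other vertices
contribute negligibly after applying $\EE_\rho$. Hence $Y_\rho\le6(81/w+9)+W$, and the spectral projection for $[600/w,\infty)$
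has negligible trace.

At the level of matrices, $J_\rho Y_\rho J_\rho^*$ is the $G_\rho$-average of
$\sum_\sigma(J_\rho g_{\rho\sigma})(J_\rho g_{\rho\sigma})^*$, so it is bounded by $C$. Also $J_\rho x_\rho J_\rho^*\le1$.
The equation for $x_\rho$ therefore shows that $J_\rho Y_\rho J_\rho^*$ is at most $\eta$ for a vertex, or $w$ for an edge, plus a
positive term bounded by $C$ whose rank is negligible in the limit.

For a vertex, $J_\rho g_{\rho\sigma}$ represents $p_\rho E_\sigma$, and we are done. For an edge, Lemma~\ref{lem:mass}(3) shows that
$p_\rho E_\sigma$ is the sum of the image of $J_\rho g_{\rho\sigma}$, of $R_\rho E_\sigma$, and of a term of norm at most
$C\sqrt\eta$. This gives the estimate with $3w+C\eta\le4w$.
\end{proof}

Let $q_t$ be the spectral projection of the matrix $\gamma_t$ for $[0,\frac14)$. Put
\[
y_t=E_t\one_t\gamma_t^{-1}(1-q_t),\qquad\tilde f_t=\one_t-y_t-E_t\one_tq_t .
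\]
Then $B_t\tilde f_t=F_t$ exactly, and $\|\one_t-\tilde f_t\|\le2$. The $t$-coordinates of $y_t$ and $\tilde f_t$ are $1-q_t$ and
$q_t(1-\gamma_t)$, and $\tilde f_t(1-q_t)=f_t(1-q_t)$.

Let $\tilde K=\{\xi\in K_T:\xi_t\in q_tV\text{ for all }t\}$. Let $\tilde R$ and $\tilde E_t$ be the projections onto
$\tilde K\cap\ker B_T$ and $\tilde K\cap\ran E_t$, and put $\tilde E_\rho=E_\rho$ for vertices and edges. Then
$\tr\tilde E_t=\tr q_t$, $\tilde E_t\tilde f_t=0$, and $\tr\tilde R=\sum_\sigma\tr\tilde E_\sigma$.

\begin{lemma}\label{lem:cocycle}
We have $q_t\approx0$, $\tilde R\approx\sum_\sigma\tilde E_\sigma$, $df\approx0$ and $f\approx d\beta$.
\end{lemma}
\begin{proof}
Suppose that $\xi$ is a bounded sequence of maps into $\ker B_T$ with every $(1-q_t)\xi_t$ null. Subtract
$\iota_{tT}y_t\xi_t$ from it, first for $t=123$ and then successively for the other triangles. This changes $\xi$ by a null
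sequence and puts its range in $\tilde K\cap\ker B_T$. Hence $\tilde R\xi=\xi$ in the limit.
Apply this to $\iota_{\sigma T}\tilde E_\sigma$ and, using \eqref{eq:bianchi}, to
\[
\iota_{123,T}\tilde f_{123}-\tilde f_{023}+\tilde f_{013}-\tilde f_{012}u_{23}.
\]
We get $\tilde E_\sigma\le\tilde R$ and $\tilde R\,d\tilde f=d\tilde f$.

If $\sigma\subseteq t$, then $\tilde E_\sigma\tilde f_t=0$. Otherwise $\tilde E_\sigma\one_t=0$, and so
$\|\tilde E_\sigma\tilde f_t\|_2\le2\|\tilde E_\sigma E_t\|_2$. By \eqref{eq:sum}, both $\|d\tilde f\|_2^2$ and
$\|\tilde R-\sum\tilde E_\sigma\|_2^2$ are bounded by a numerical multiple of $\sum\tau(\tilde E_{\sigma'}E_\sigma)$, summed over
incomparable pairs.

Apply Lemma~\ref{lem:sparse} with $Q=\tilde E_{\sigma'}$. If the pair meets in a vertex, then $|\sigma'|\ge2$ and
$\tau(p_\rho Q)\le\nu_{\sigma'}\le C\delta$. If it meets in an edge, then $\sigma'$ is a triangle and $\tau(Q)=\tau(q_{\sigma'})$. Thus
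\[
\|d\tilde f\|_2^2+\Big\|\tilde R-\sum_\sigma\tilde E_\sigma\Big\|_2^2\le C_0w\sum_t\tau(q_t)+C\eta\delta ,
\]
with $C_0$ independent of $w$. On the other hand, the triangle coordinates give $\|d\tilde f\|_2^2\ge\frac9{16}\sum_t\tau(q_t)$.
We fix $w$ so that $C_0w\le\frac14$. The first two assertions follow, as do $d\tilde f\approx0$ and $f\approx\tilde f$.
The last assertion follows from Lemma~\ref{lem:H}.
\end{proof}

\begin{lemma}\label{lem:alpha}
We have $\alpha\approx0$. Moreover, for $\omega$-most $n$ there are projections $Q_e$ with $v_e(1-Q_e)=0$ and
$\tr Q_e\le C\eta\delta$.
\end{lemma}
\begin{proof}
Let $\xi$ be a column with no triangle coordinates and $\|\xi\|\le C$. The operators $b_\emptyset$ and $b_e$ are bounded by $C$.
For distinct vertices, $|\tau(\xi_i^*b_ib_j\xi_j)|\le C\|\xi\|_2\,\tau(x_ix_j)^{1/2}$. Hence, by Lemma~\ref{lem:sparse},
\[
\sum_\rho\|b_\rho\xi_\rho\|_2^2\le C\big(\|B\xi\|_2^2+\|\xi\|_2^2+\eta\delta\big).
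\]
By \eqref{eq:f} and Lemma~\ref{lem:cocycle}, $Bf\approx d\alpha$, and therefore $B\,df\approx0$. Let $c^\rho$ be the $\rho$-cochain
$t\mapsto b_\rho(f_t)_\rho$. Taking $\xi=f_t$ and $\xi=df$ gives $\|c^\rho\|_2^2\le C\delta$ and $dc^\rho\approx0$.

By Lemma~\ref{lem:H}, the cochain $a=B\beta=\sum_\rho H_\rho c^\rho$ satisfies $\|a\|_2^2\le C\delta$ and
$da\approx\sum_\rho c^\rho\approx d\alpha$. So $a\approx\alpha+d\psi$, where $\psi=H_\emptyset(a-\alpha)$ and $\|\psi\|_2^2\le C\delta$.

In the limit $v=a+\eta^{-1}dd^*\alpha$, where $d^*$ is the adjoint of $d$ on $\emptyset$-cochains. Since $0\in\B$, the equation for
$\alpha$ gives $\operatorname{Re}\langle v,\alpha\rangle\le0$. Therefore
\[
\|\alpha\|_2^2\le C\sqrt{\eta\delta}\,\|\alpha\|_2+\|\psi\|_2\|d^*\alpha\|_2-\eta^{-1}\|d^*\alpha\|_2^2
\le C\sqrt{\eta\delta}\,\|\alpha\|_2+C\eta\delta .
\]
This proves that $\alpha\approx0$.

For small $\eta$ and $\omega$-most $n$, the constraint $\|\alpha\|_2^2\le\delta/10$ is thus inactive. Then $\alpha_e$ is obtained from
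$\alpha_e-v_e$ by truncating its singular values at $1$. Take $Q_e$ to be the spectral projection of $\alpha_e^*\alpha_e$ at $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
For $e=ij$ put $\zeta_e=\beta_e+\iota_{je}\hat\phi_j-\hat\phi_iu_{ij}$. This column is bounded by $C$, and $B_e\zeta_e=v_e$.
By Lemma~\ref{lem:alpha}, $\zeta_e\approx R_e\zeta_e$. In the limit $\zeta=\beta+d\hat\phi$, so $f\approx d\beta=d\zeta$.
For $e\subset t$ we have $R_ef_t\approx R_e\tilde f_t\approx0$ by Lemma~\ref{lem:sparse}. Pairing $f$ with $d\zeta$ now gives
\begin{equation}\label{eq:fsmall}
\|f\|_2^2\le C\sqrt\eta\,\big(\delta+\|\hat\phi\|_2^2\big).
\end{equation}

We have $E_i\hat\phi_i=0$. Lemma~\ref{lem:sparse} with $Q=\hat\phi_i\hat\phi_i^*$ therefore gives
$\|R_e\hat\phi_i\|_2^2\le C\eta(\delta+\|\hat\phi\|_2^2)$ for $i\in e$. Since $(1-R_e)(d\hat\phi)_e\approx-(1-R_e)\beta_e$, it follows that
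\[
\|d\hat\phi\|_2^2\le C\|f\|_2^2+C\eta\big(\delta+\|\hat\phi\|_2^2\big).
\]
The only coboundaries in degree $0$ are constant scalars in the coordinate $\emptyset$, and $\hat\phi$ is orthogonal to these by
Lemma~\ref{lem:mass}(1). So $\|\hat\phi\|_2\le C\|d\hat\phi\|_2$ by Lemma~\ref{lem:H}. Together with \eqref{eq:fsmall}, this yields
$\|f\|_2^2+\|\hat\phi\|_2^2\le C\sqrt\eta\,\delta$. As $\nu_t\le\|f_t\|_2^2+\tr q_t$, we conclude that $\lim\nu<\delta$ when $\eta$ is small.
Hence $s=s_0$ for $\omega$-most $n$.

Let $\tilde B$ be the restriction of $B_T$ to $\tilde K$, and put $\tilde h=\tilde B\tilde B^*$. If $0\in t$, then $F_t=\tilde B\tilde f_t$,
so $F_tF_t^*\le9\tilde h$. By the choice of $s_0$, the matrix $\tilde h\ge s$ has at least $r_nN_n$ eigenvalues in $[2s,\infty)$. Thus
\[
r_n\le2\tr(1-s\tilde h^{-1})=2\tr(p_\emptyset\tilde R).
\]
Lemmas~\ref{lem:mass} and~\ref{lem:cocycle} give $\lim r_n\le C_\eta\sqrt\delta$.

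The sets $\B$ increase with $\delta$, and $\delta$ can be arbitrarily small. So in fact $\lim r_n=0$. Minimizers give
$u_{0j}u_{jk}=u_{0k}$ in $\R$. Since the $u_{ij}$ are invertible in $\R$, the remaining identity follows.
\end{proof}

\section{Unitarity and the proof of the main theorem}\label{sec:unitary}

The matrices $u_{ij}$ need not be unitary. We repair this by running the construction one dimension lower, where it is simpler.

\begin{prop}\label{prop:unitary}
In Proposition~\ref{prop:flat}, the $u_{ij}$ can be chosen to be unitary in $\R$.
\end{prop}
\begin{proof}
Fix $u_{ij}$ as in that proposition, and choose a new $\theta\to0$ with $\|u_{ij}-1\|_2/\theta\to0$. The unknown is now a family of
contractions $\alpha_i\in I_i(i,i)$ with $\|\alpha\|_2^2\le\delta/10$. Put
\[
S_i=1+\theta\alpha_i,\qquad F_{ij}=\theta^{-1}(u_{ij}S_ju_{ij}^*-S_i).
\]
Again $F-d\alpha$ is null. In place of \eqref{eq:bianchi}, the sequences $u_{ij}F_{jk}u_{ij}^*-F_{ik}+F_{ij}$ are rank-null.
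Define $r_n$ and $s_0$ using the edges that contain $0$.

Use only the coordinates with $|\rho|\le2$, and take $b_e=F_e$. Omit the triangle coordinate from $\iota_{et}$, so that
\eqref{eq:iota} holds up to a rank-null error. Define $E_i$, $E_e$, $\nu_e$ and $Y_i$ as before, with $Y_i$ summed over edges only.
Define $f_e$, $q_e$, $\tilde f_e$ and $\tilde E_e$ by the formulas previously used for triangles. Define $\beta_i$ from $f$ by
\eqref{eq:H}, with outer expectation $\EE_i^\circ$. Put
\[
z=\eta^{-1}\sum_j\tr\alpha_j,\qquad v_i=B_i\beta_i+zS_i,\qquad\nu=\sum_e\nu_e .
\]
By Brouwer's theorem we can solve
\[
\alpha=\pr(\alpha-v),\qquad s=\pr(s+\nu-\delta),\qquad x_i=w^{-1}\min(Y_i,13).
\]
If $s=1$, then $\nu\le\|F\|_2^2<\delta$ for $\omega$-most $n$. So Lemma~\ref{lem:mass}(2) holds, and $\nu_i$ and $\tr x_i$ are at most $C\delta$.

For $e=\{i,j\}$ we have $g_{ie}g_{ie}^*\le4+x_j$ in the limit. Hence the truncation of $Y_i$ acts on a projection of negligible trace,
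and the estimate of Lemma~\ref{lem:sparse} holds with $c=0$ for $|\rho|=0$ and $c=w$ for $|\rho|=1$.

The proof of Lemma~\ref{lem:cocycle} now applies with each triangle in place of $T$, and with edges in place of triangles.
Rank-null errors are removed by multiplying on the right by projections whose traces tend to $1$. Taking $w$ small enough, we obtain
$q_e\approx0$, $df\approx0$ and $f\approx d\beta$, together with the estimate for $\tilde R$.

Since $b_\emptyset$ and the $b_i$ are bounded by $C$, the cochain $a=B\beta$ satisfies $\|a\|_2^2\le C\delta$ and $da\approx d\alpha$.
In the limit $v=a+\eta^{-1}dd^*\alpha$. The computation in Lemma~\ref{lem:alpha} therefore gives $\alpha\approx0$ and
$\rk v_i\le C\eta\delta$. For $e=ij$ we have
\[
u_{ij}v_ju_{ij}^*-v_i=B_e\big(\iota_{je}\beta_ju_{ij}^*-\beta_i+z\theta\one_e\big),
\]
and the column on the right represents $(d\beta)_e$. Hence
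\[
(1-R_e)\one_e=(1-R_e)\tilde f_e\approx(1-R_e)(d\beta)_e\approx0 .
\]
So $\lim\nu\le C\eta\delta<\delta$ and $s=s_0$. As before, using a triangle that contains the relevant edge, we get $\lim r_n=0$.

We have found $S_i$ with $\|S_i-1\|\to0$ and $u_{0j}S_ju_{0j}^*=S_0$ in $\R$. Passing to real parts, we may assume that the $S_i$ are
positive and invertible. Replace $u_{ij}$ by $S_i^{-1/2}u_{ij}S_j^{1/2}$. Then the $u_{0j}$ are unitary in $\R$, and so are the
$u_{jk}=u_{0j}^{-1}u_{0k}$.
\end{proof}

To remove the assumption $\M_\emptyset=\Cpx$, we use the following result. A unitary tuple $U_1,\ldots,U_m$ in a tracial
von Neumann algebra has {\bf spectral gap} $\kappa$ relative to a subalgebra $\mathcal N$ if
$\frac1{4m}\sum_j\|[U_j,x]\|_2^2\ge\kappa\|x-\EE_{\mathcal N}(x)\|_2^2$ for all $x$.

\begin{thm}[{\cite[Theorem~A]{ALT}}]\label{thm:ALT}
Suppose that a unitary tuple $(U_j)$ in $\M$ has spectral gap $\kappa\in(0,1)$ relative to its commutant. Then there are two unitary lifts
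$(U^+_{j,n})$ and $(U^-_{j,n})$ of each $U_j$, and partitions of $1$ in $M_{N_n}(\Cpx)$ into projections commuting with all $U^\pm_{j,n}$,
such that on every nonzero block the tuple $(U^\pm_{j,n})_{j,\pm}$ has spectral gap $\kappa^2/2^{28}$ relative to the scalars.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\M_\emptyset=\Cpx$, and take $u_{ij}$ from Proposition~\ref{prop:unitary}. The maps
$a\mapsto u_{0j}\pi_j(a)u_{0j}^*$ are unital $*$-homomorphisms $\A_j\to\R$ that lift $\pi$. They agree on each $\A_{jk}$, because
$u_{0k}=u_{0j}u_{jk}$ and $u_{jk}$ is an intertwiner. So they define the required lift. By construction, it represents the unitaries of
the vertex algebras by matrices of norm at most $2$.

In general, let $a_1,\ldots,a_m$ list finite groups of unitaries that span the four vertex algebras. They generate $\A$, subject to a finite
set $\mathcal P$ of $*$-polynomial relations. Since $\|\EE_0\EE_1-\EE_\emptyset\|<1$, the tuple $(\pi(a_j))$ has spectral gap relative to its
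commutant, and Theorem~\ref{thm:ALT} applies.

By Markov's inequality we can discard blocks of total trace tending to zero so that the following holds. On the remaining blocks,
$U_j^+-U_j^-$ and $p(U^+)$, $p\in\mathcal P$, tend uniformly to zero in the normalized $2$-norms of the blocks. Any choice of one remaining
block for each $n$ then defines a $*$-homomorphism of $\A$ into a matrix ultraproduct, with trivial relative commutant.

For a remaining block, consider the infimum of the $\epsilon$ for which there are matrices $X_j$ on it with $\|X_j\|\le2$,
$\|X_j-U_j^+\|_2\le\epsilon$ and $\rk p(X)\le\epsilon$ for all $p\in\mathcal P$, normalized on that block. For each $n$ choose a block where this
infimum is largest. By the first paragraph, the largest infimum tends to zero. Direct sums of suitable $X_j$, together with $U_j^+$ on the
discarded blocks, define the lift.
\end{proof}

\section{Groups and graphs}\label{sec:app}

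Let $\lambda$ be as in Theorem~\ref{thm:main}. A connected bipartite graph is a {\bf $\lambda$-expander} if the random walk from one side to
the other has second singular value at most $\lambda$. We consider two kinds of groups $\Gamma$.

\begin{enumerate}
\item[(a)] $\Gamma=\pi_1(X)$, where $X$ is a finite connected pure three-dimensional simplicial complex whose vertices are properly colored
by $T$, whose vertex links are connected, and whose edge links are $\lambda$-expanders.
\item[(b)] $\Gamma$ is the colimit of a tetrahedron of finite groups $\Gamma_\sigma$, in which the vertex and edge groups are generated by
their triangle groups. For $e=t\cap t'$, the graph with edges $\{g\Gamma_t,g\Gamma_{t'}\}$, $g\in\Gamma_e$, is a $\lambda$-expander.
\end{enumerate}
Simplicial type-preserving finite quotients of sufficiently thick buildings of type $\tilde A_3$ give examples of (a).
The coset geometries of Kaufman and Oppenheim \cite{KO} over large fields give examples of (b). Nothing more is required of the vertex
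groups in (b): they may satisfy any further relations.

\begin{cor}\label{cor:groups}
Let $\Gamma$ be as in {\rm(a)} or {\rm(b)}. Every homomorphism $\Gamma\to U(\M)$ is represented by unitary matrices $U_{g,n}$ with
\[
\rk(U_{g,n}U_{h,n}-U_{gh,n})\to0\qquad(g,h\in\Gamma).
\]
In particular, if $\Gamma$ is hyperlinear, then it is linear sofic over $\Cpx$, and hence weakly sofic.
\end{cor}
\begin{proof}
In case (b) take $\A_\sigma=\Cpx\Gamma_\sigma$. Central vectors are the fixed vectors of the conjugation representation. The Garland
condition can be tested in the regular representation of $\Gamma_e$, where it is the assumed expansion.

In case (a), let $\A_\sigma$ be spanned by the matrix units $\epsilon_{cc'}$, where $c$ and $c'$ are $3$-simplices sharing their face of type
$\sigma$. Connectedness of the links gives the generation condition. In an $\A_e$-bimodule, the $\A_T$-central vectors are Hilbert space valued
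functions on the edges of the links of type $e$. The projections $Z_t$ and $Z_{t'}$ average over edges with a common endpoint on one side or
the other. This gives the Garland condition.

The colimit is the algebra of the fundamental groupoid of $X$, based at the barycenters of the $3$-simplices. So $\A\cong M_m(\Cpx\Gamma)$,
where $m$ is the number of these simplices. Apply Theorem~\ref{thm:main} to the amplified homomorphism $\A\to M_m(\M)$. If $\epsilon'_{cc'}$ are
the lifts of the standard matrix units, then $\sum_c\epsilon'_{c1}\epsilon_{1c}$ maps to $1$. Its polar part is a unitary in $M_m(\R)$ that
maps to $1$ and conjugates one system of matrix units to the other. Conjugating the lift gives a homomorphism $\Gamma\to U(\R)$ lifting the given one.

Unitaries of $\R$ are represented by unitary matrices, which proves the first assertion. A lift of an injective homomorphism is injective, so
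a hyperlinear $\Gamma$ embeds in a rank ultraproduct of general linear groups. Linear sofic groups are weakly sofic by \cite{AP}.
\end{proof}

We now return to graphs. By \cite{PSSTW}, $\xi_f(G)^{-1}$ is the supremum of $\min_v\tr(E_v)$ over all families of matrix projections with
$E_vE_{v'}=0$ whenever $v\sim v'$.

\begin{cor}
Let $\A$ be the colimit of a $\lambda$-Garland tetrahedron and let $\pi:\A\to\M$ be a unital $*$-homomorphism. Let $G$ be a finite graph, and let
$e_v\in\A$ be projections with $e_ve_{v'}=0$ whenever $v\sim v'$. Then the $\pi(e_v)$ are represented by matrix projections that satisfy these
relations exactly. In particular,
\[
\xi_f(G)^{-1}\ge\min_v\tau(\pi(e_v)).
\]
\end{cor}
\begin{proof}
Lift $\pi$ to $\R$. Projections in $\R$ are represented by matrix projections, so we get projections $Q_v$ with $Q_{v'}Q_v$ rank-null for
$v\sim v'$. Put $E_v=Q_v\wedge\bigwedge_{v'\sim v}(1-Q_{v'})$. Then $Q_v-E_v$ is rank-null, and $E_vE_{v'}=0$ for $v\sim v'$.
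\end{proof}

Sandhu and Thom \cite{ST}, building on work of OpenAI, constructed a non-sofic hyperbolic group by an argument about matrix ranks.
Such arguments do not apply directly to microstates. By Corollary~\ref{cor:groups}, an affirmative answer to the following purely algebraic
problem would give a hyperbolic group whose von Neumann algebra violates Connes' embedding conjecture.

\begin{prob}\label{prob:hyp}
Is there a hyperbolic group as in (a) or (b) that is not linear sofic over $\Cpx$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{ALT} V. Alekseev, J. Liu and A. Thom,
Spectral gap, internality of relative commutants, and non-hyperlinear groups,
\textit{preprint, arXiv:2609.37761}, 2026.

\bibitem{AP} G. Arzhantseva and L. P\u{a}unescu,
Linear sofic groups and algebras,
\textit{Trans. Amer. Math. Soc.} 369 (2017), 2285--2310.

\bibitem{Ba} B. Bachner,
Non-linear-sofic groups exist,
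\textit{preprint, arXiv:2612.48686}, 2026.

\bibitem{DGLT} M. De Chiffre, L. Glebsky, A. Lubotzky and A. Thom,
Stability, cohomology vanishing, and nonapproximable groups,
\textit{Forum Math. Sigma} 8 (2020), e18.

\bibitem{DP} K. J. Dykema and V. Paulsen,
Synchronous correlation matrices and Connes' embedding conjecture,
\textit{J. Math. Phys.} 57 (2016), 015214.

\bibitem{DJ} J. Dymara and T. Januszkiewicz,
Cohomology of buildings and their automorphism groups,
\textit{Invent. Math.} 150 (2002), 579--627.

\bibitem{EK} S. Evra and T. Kaufman,
Bounded degree cosystolic expanders of every dimension,
\textit{J. Amer. Math. Soc.} 37 (2024), 39--68.

\bibitem{Ga} H. Garland,
$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups,
\textit{Ann. of Math. (2)} 97 (1973), 375--423.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen,
$\mathrm{MIP}^*=\mathrm{RE}$,
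\textit{preprint, arXiv:2001.04383}, 2020.

\bibitem{KO} T. Kaufman and I. Oppenheim,
High dimensional expanders and coset geometries,
\textit{European J. Combin.} 111 (2023), 103696.

\bibitem{PSSTW} V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov and A. Winter,
Estimating quantum chromatic numbers,
\textit{J. Funct. Anal.} 270 (2016), 2188--2222.

\bibitem{ST} H. Sandhu and A. Thom,
An example of a non-sofic hyperbolic group,
\textit{preprint, arXiv:2610.24836}, 2026.

\end{thebibliography}
\end{document}
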